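\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

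\title{Confluence for holonomic $\mathcal D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study to what extent irregular holonomic $\cD$-modules are limits of regular ones.

I. (Unfolding on curves) Every holonomic $\cD$-module on a projective curve is the special fibre of a flat family with regular generic fibre. The family is given by an exact functor which is fully faithful after extension of scalars and preserves rank, simplicity and de~Rham cohomology. The singularities are arbitrary.

II. (Confluence and the six operations) In any dimension, limits of regular modules are stable under Fourier transformation and, on affine varieties, under twisting by closed one-forms. The Serre subcategories that they generate are stable under the six operations.

III. (An obstruction in dimension $\geq2$) In every dimension $\geq2$ there are simple holonomic modules which are not limits of regular ones, even of higher rank. We determine the invariant one-forms $\omega$ on a commutative algebraic group for which $(\cO,\rd+\omega)$ is such a limit.
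\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The formula $e^x=\lim_{\ep\to0}(1+\ep x)^{1/\ep}$ is the simplest case of confluence: an irregular singularity is produced by the collision of regular ones. For ordinary differential equations this is a classical method for reducing irregular questions to regular ones (see \cite{Ram89,Osh21,Hir24}). In several variables it has been studied for particular classes of Pfaffian systems \cite{Osh20,Ada25,EV24}. The general theory relies instead on the resolution of turning points and on Stokes structures. Sabbah \cite{Sab25} applies these tools to localization, to twists by closed one-forms and to the Laplace transformation, and shows that Stokes structures can sometimes be bypassed.

This leads to a basic question: is every holonomic $\cD$-module a limit of regular ones? We show that the answer is yes in dimension one, in a functorial way (Theorem \ref{th:curves} in Part \ref{part:curves}), and no in every higher dimension (Theorem \ref{th:obstruction} in Part \ref{part:obstruction}). If one allows passage to composition factors, the answer is again yes for all modules that the six operations produce from regular modules, closed one-forms and arbitrary ordinary differential equations (Theorems \ref{th:exact} and \ref{th:six} in Part \ref{part:six}).

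We fall short of a complete picture in two respects. We do not prove that this weaker property holds for all holonomic modules, and we do not decide whether the original question has a positive answer on affine varieties.

\subsubsection*{Notation and definitions}
Varieties are smooth, quasi-projective and complex. Modules are algebraic, and regularity includes regularity at infinity. We refer to \cite{HTT08} for the operations on $\cD$-modules and for the fact that they preserve regular holonomicity.

We set $R=\CC[[\ep]]$ and $K=\CC((\ep))$. A \emph{family} on $X$ is a quasi-coherent $\cD_{X_R/R}$-module $\cM$ without $\ep$-torsion. Its special fibre is $\cM_0=\cM/\ep\cM$ and its generic fibre is $\cM_K=\cM[1/\ep]$. We call the family \emph{regular} if $\cM_K$ is regular holonomic. This property is tested over an algebraic closure of $K$, which is abstractly isomorphic to $\CC$.

\begin{definition}
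An \emph{unfolding} of a $\cD_X$-module $M$ is a regular family $\cM$, coherent over $\cD_{X_R/R}$, with $\cM_0\simeq M$. We call $M$ \emph{unfoldable} if it has an unfolding. We call a holonomic module \emph{confluent} if each of its composition factors is a composition factor of an unfoldable module.
\end{definition}

No condition is imposed on the rank or on the singular locus of $\cM_K$.

\begin{lemma}\label{lem:families}
Let $\cM$ be a regular family.
\begin{enumerate}
\item If $\cM$ is coherent, then $\cM_0$ is holonomic.
\item Every holonomic subquotient of $\cM_0$ is confluent.
\item If $\cM$ is coherent on an open neighbourhood of the special fibre, then $\cM_0$ is unfoldable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The question is local, and a closed embedding reduces it to $X=\Af^n$. The terms of a good Bernstein filtration of $\cM$ are free $R$-modules of rank $O(k^n)$. Their images form a good filtration of $\cM_0$.

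(2) Such a subquotient is a quotient of a coherent submodule $M'\subset\cM_0$. Choose a coherent subfamily $\cM'\subset\cM$ whose image contains $M'$. Then $\cM'$ is regular, and $M'$ is a subquotient of $\cM'_0$.

(3) Take a coherent subfamily which equals $\cM$ on the neighbourhood.
\end{proof}

\part{Unfolding on curves}\label{part:curves}

\section{Introduction to Part \ref{part:curves}}

Let $C$ be a connected projective curve. We fix a formal coordinate at each of its points.

\begin{theorem}\label{th:curves}
There is an exact $\CC$-linear functor $\cU$ from holonomic $\cD_C$-modules to families on $C$ with the following properties.
\begin{enumerate}
\item $\cU(M)$ is an unfolding of $M$, and $\cU(M)_K$ has the same generic rank as $M$.
\item The map $\Hom(M,M')\otimes_\CC K\to\Hom(\cU(M)_K,\cU(M')_K)$ is bijective.
\item There are functorial isomorphisms $H^i_{\mathrm{dR}}(C,M)\otimes_\CC K\simeq H^i_{\mathrm{dR}}(C_K,\cU(M)_K)$.
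\item If $M$ is simple, so is $\cU(M)_K$.
\end{enumerate}
\end{theorem}

By extension and restriction, every holonomic module on an affine curve is unfoldable as well.

\begin{remark}\mbox{}
\begin{enumerate}
\item (Earlier work) It is elementary to deform a single scalar equation into a Fuchsian one. Unfoldings of moduli spaces were constructed by Inaba \cite{Ina19} for generic unramified singularities. Hiroe \cite{Hir24} treated arbitrary unramified singularities on the projective line and proved a conjecture of Oshima \cite{Osh21}. Those unfoldings preserve the number of accessory parameters, which we do not claim for $\cU$. Theorem \ref{th:curves} covers ramified singularities and arbitrary holonomic modules, and it unfolds the whole category at once.
\item (Method) The proof imitates the lifting of wildly ramified covers to characteristic zero. There one deforms Artin--Schreier equations into Kummer equations locally, and then applies formal patching \cite{SOS89,GM98}. No Stokes data are used.
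\end{enumerate}
\end{remark}

\section{Construction of the functor}

\subsection{The local model}\label{subsec:local}
Let $x\in C$, with coordinate $z$. By the theorem of Levelt and Turrittin (see \cite[Chap.\,III]{Mal91}), the formalization of a holonomic module decomposes as
\begin{equation}\label{eq:LT}
\widehat M_x=\widehat M_x^{\reg}\oplus\bigoplus_\varphi V_\varphi.
\end{equation}
The first summand is regular. The index $\varphi$ runs over fixed representatives of the Galois orbits of nonzero Puiseux polynomials in $z$ with only negative exponents. The summand $V_\varphi$ is a finite-dimensional vector space over the field $\CC((z))(\varphi)=\CC((v))$, where $v$ is a root of $z$, and its connection $\nabla$ is such that $\nabla-\rd\varphi$ is regular. Morphisms respect \eqref{eq:LT} and are $\CC((v))$-linear on $V_\varphi$.

Fix $\varphi$, and choose a $\CC[[v]]$-lattice $\Lambda\subset V_\varphi$ on which $\nabla-\rd\varphi$ is logarithmic. We set
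\[
u=\exp\bigl(\ep^{-1}\log(1+\ep\varphi)-\varphi\bigr)\in1+\ep\,\CC((v))[[\ep]],\qquad w=\varphi^{-1}+\ep\in\CC[[v,\ep]].
\]
Both are units of $\CC((v))[[\ep]]$. For $k\geq0$ we define
\[
\cN_{\varphi,k}=u\,(zw)^{-k}\Lambda[[\ep]]\subset V_\varphi[[\ep]].
\]
These form an increasing sequence of free modules of finite rank over $S=\CC[[z,\ep]]$.

\begin{lemma}\label{lem:local}\mbox{}
\begin{enumerate}
\item For each $n$, the modules $\cN_{\varphi,k}/\ep^n$ embed as lattices in $V_\varphi[\ep]/\ep^n$ and exhaust it.
\item We have $\nabla_{\partial_z}\cN_{\varphi,k}\subset\cN_{\varphi,k+1}$.
\item The reductions $F_kV_\varphi=(\varphi/z)^k\Lambda$ form a good filtration of $V_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point holds because $u(zw)^{-k}$ is a unit of $\CC((v))[[\ep]]$ and $\cN_{\varphi,k}$ contains $uz^{-k}\Lambda[[\ep]]$. For the second, we compute
\begin{equation}\label{eq:gauge}
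u^{-1}\nabla u=(\nabla-\rd\varphi)+\frac1\ep\,\frac{\rd(1+\ep\varphi)}{1+\ep\varphi}=(\nabla-\rd\varphi)+\frac1w\,\frac{\rd\varphi}\varphi .
\end{equation}
Hence $z\nabla_{\partial_z}$ maps $\cN_{\varphi,k}$ into $w^{-1}\cN_{\varphi,k}$. For the third, the dominant term of $\nabla_{\partial_z}$ on $F_kV_\varphi$ is multiplication by $\partial_z\varphi$, which has the valuation of $\varphi/z$. By completeness, $\nabla_{\partial_z}$ maps $F_kV_\varphi$ onto $F_{k+1}V_\varphi$.
\end{proof}

\subsection{Patching}
Let $\Sigma\subset C$ be a finite set outside which $M$ is a vector bundle. For $x\in\Sigma$, choose lattices $\Lambda$ as above, and a good filtration of $\widehat M_x^\reg$ with $F_0\widehat M_x^\reg[1/z]=\widehat M_x^\reg[1/z]$.

Let $\cF_{k,n}\subset M[\ep]/\ep^n$ be the subsheaf of those sections whose formal germ at each $x\in\Sigma$ lies in
\[
(F_k\widehat M_x^\reg)[\ep]/\ep^n\ \oplus\ \bigoplus_\varphi\cN_{\varphi,k}/\ep^n.
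\]
By formal gluing of modules, $\cF_{k,n}$ is coherent and has exactly these completions. It is therefore flat over $\CC[\ep]/\ep^n$, and $\cF_{k,n+1}/\ep^n=\cF_{k,n}$. By Lemma \ref{lem:local}, the sheaves $F_kM=\cF_{k,1}$ form a good filtration of $M$, and $\nabla$ maps $\cF_{k,n}$ to $\Omega^1_C\otimes\cF_{k+1,n}$.

Grothendieck's existence theorem gives $R$-flat coherent sheaves $\cF_k$ on $C_R$ with $\cF_k/\ep^n=\cF_{k,n}$, together with maps $\cF_k\to\cF_{k+1}$. These maps are injective modulo $\ep$, hence injective with flat cokernel. Here and below we use that every nonempty closed subset of $C_R$ meets the special fibre.

A first-order differential operator is a linear map on the coherent sheaf of first-order jets. So the connection also algebraizes, to maps $\cF_k\to\Omega^1_C\otimes\cF_{k+1}$. We set
\[
\cU(M)=\bigcup_k\cF_k .
\]
This is a family, and we have compatible isomorphisms of $\cD$-modules
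\begin{equation}\label{eq:trivial}
\cU(M)/\ep^n=M[\ep]/\ep^n\qquad(n\geq1).
\end{equation}

A morphism $M\to M'$ respects \eqref{eq:LT} and commutes with $u$ and $w$. For some $c$, it maps each $\Lambda$ into $z^{-c}\Lambda'$ and each $F_k\widehat M_x^\reg$ into $F_{k+c}\widehat M_x^{\prime\,\reg}$. It thus maps $\cF_{k,n}$ into $\cF'_{k+c,n}$ for all $k$ and $n$, and algebraizes uniquely to a morphism $\cU(M)\to\cU(M')$. Applied to the identity, this shows that $\cU(M)$ does not depend on $\Sigma$, on the lattices or on the filtrations. So $\cU$ is a functor.

For a short exact sequence of modules, we may use the induced and quotient lattices and filtrations. The corresponding sequences of sheaves $\cF_{k,n}$ are then exact. Hence $\cU$ is exact.

\section{Proof of Theorem \ref{th:curves}}

We write $\cM=\cU(M)$.

\subsection{Coherence and regularity}
For $k\gg0$ the equality $F_1\cD\cdot\cF_k=\cF_{k+1}$ holds modulo $\ep$, hence holds by Nakayama's lemma. So $\cM$ is coherent. Near a point of $C\smallsetminus\Sigma$ in the special fibre, $\cM=\cF_0$ is a vector bundle of the same rank as $M$. In particular $\cM_K$ is holonomic.

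It remains to check that the associated meromorphic connection is regular at each closed point $y\in C_K$ which specializes to some $x\in\Sigma$. The closure of $y$ is finite over $R$, so the completed local ring of $C_K$ at $y$ is also a completed local ring of $S[1/\ep]$. Now
\[
\cM\otimes S=\bigl(\widehat M_x^\reg\otimes_{\CC[[z]]}S\bigr)\oplus\bigoplus_\varphi u\,\Lambda[[\ep]][1/zw].
\]
The first summand is regular. By \eqref{eq:gauge}, each of the others becomes, after inverting $\ep$, the direct image of a connection with logarithmic poles under the finite map given by $S\subset\CC[[v,\ep]]$. It is therefore regular too. This proves (1).

\subsection{Morphisms}
By \eqref{eq:trivial}, a morphism $\cU(M)\to\cU(M')$ defines an element of $\Hom(M,M')[[\ep]]=\Hom(M,M')\otimes R$. If this element is zero, then each of the induced maps $\cF_k\to\cF'_l$ vanishes modulo every power of $\ep$, and so vanishes. Every element arises in this way, by functoriality. Inverting $\ep$ and using coherence, we obtain (2).

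\subsection{Cohomology}
For $l\gg0$ the linear map $\gr_l\cM\to\Omega^1_C\otimes\gr_{l+1}\cM$ is bijective modulo $\ep$, since $F_\bullet M$ is good. By flatness it is bijective. So for $k\gg0$ the de~Rham complex of $\cM$ is quasi-isomorphic to $\cF_k\to\Omega^1_C\otimes\cF_{k+1}$. Its hypercohomology is thus finitely generated over $R$, and is the inverse limit of the hypercohomology of its reductions modulo $\ep^n$. By \eqref{eq:trivial}, this limit is $H^\bullet_{\mathrm{dR}}(C,M)\otimes R$. This proves (3).

\subsection{Simplicity}
Let $M$ be simple and let $N\subset\cM_K$ be a nonzero submodule. Set $\cG_k=N\cap\cF_k$. The quotient $\cF_k/\cG_k$ is flat, so $G_k=\cG_k/\ep$ is a subsheaf of $F_kM$. It is nonzero for $k\gg0$. The union of the $G_k$ is a $\cD$-submodule, hence equals $M$.

Since $F_\bullet M$ is good, there is $c$ with $F_kM\subset G_{k+c}$ for all $k$. So the sheaves $F_kM/G_k$ have bounded finite length for $k\gg0$. By flatness the same holds for $(\cF_k/\cG_k)_K$. Thus $\cM_K/N$ is a $\cD$-module which has finite length as an $\cO$-module, and must be zero. This proves (4).\qed

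\part{Confluence and the six operations}\label{part:six}

\section{Introduction to Part \ref{part:six}}

Two basic operations destroy regularity: the Fourier transformation and the twist by a closed one-form. We show that limits of regular modules behave better. For a module $M$ on $X\times\Af^1_x$, the partial Fourier transform $\mathrm F(M)$ is the module on $X\times\Af^1_y$ obtained by setting $y=\partial_x$ and $\partial_y=-x$.

\begin{theorem}\label{th:exact}
The class of unfoldable modules is stable under
\begin{enumerate}
\item exterior products, restriction to open subsets, direct image by closed embeddings, and duality;
\item partial Fourier transformation;
\item tensor product with any flat line bundle, when the variety is affine.
\end{enumerate}
\end{theorem}

For example, consider the group of automorphisms of the Weyl algebra generated by the automorphisms of $\Af^n$, the partial Fourier transformations and the substitutions $\partial_i\mapsto\partial_i+\partial f/\partial x_i$, with $f$ a polynomial. It takes every regular holonomic module to an unfoldable one. We shall see in Part \ref{part:obstruction} that (3) fails without the affineness assumption.

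\begin{theorem}\label{th:six}
Bounded complexes with confluent cohomology are stable under duality, tensor product, partial Fourier transformation, and the four direct and inverse image functors attached to any morphism of varieties.
\end{theorem}

\begin{corollary}\label{cor:examples}
The following modules are confluent.
\begin{enumerate}
\item All modules obtained from regular holonomic modules, flat line bundles and holonomic modules on curves by repeated use of the six operations, subquotients and extensions. In particular, all Gauss--Manin systems twisted by an arbitrary closed algebraic one-form are confluent.
\item Every simple holonomic module whose connection at the generic point of its support has rank $\leq2$, or has a virtually solvable differential Galois group.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof that the theorems imply the corollary]
A flat line bundle on a connected variety embeds in the direct image of its restriction to a dense affine open subset, and this restriction is unfoldable. So (1) follows from Theorems \ref{th:curves}, \ref{th:exact} and \ref{th:six}.

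For (2), the module is a subquotient of the direct image of a flat bundle $V$ on a dense open subset of its support, and we may shrink this subset. For a finite \'etale cover $\pi$, the bundle $V$ is a summand of $\pi_*\pi^*V$, so we may also pass to such covers. In the virtually solvable case, the Lie--Kolchin theorem then makes $V$ an iterated extension of flat line bundles. In rank two we apply \cite[Th.\,E]{LPT16}. It says that, generically and up to a twist of rank one, $V$ is regular, or is pulled back from a curve, or becomes reducible on a finite cover. In each case (1) applies.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:exact}(2) rests on the classical degeneration of the Euler kernel $(1-\ep xy)^{1/\ep}$ to the Laplace kernel $e^{-xy}$. The two transformations are compared for $\cD$-modules in \cite{DE03,Ari08}, and for Pfaffian systems in \cite{Ada25}. The additional point here is that the deformed transform can be chosen coherent over $R$, with exactly the required special fibre.
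\end{remark}

\section{Proof of Theorem \ref{th:exact}}

\subsection{Duality}
The first three operations in (1) preserve flatness, coherence and regularity, and commute with reduction modulo $\ep$.

Let $\cM$ be an unfolding of $M$, and let $\mathcal H^i$ be the cohomology modules of its dual complex relative to $R$. They are coherent, and there are exact sequences
\[
0\to\mathcal H^i/\ep\mathcal H^i\to H^i(\mathbf DM)\to\ker(\ep\mid\mathcal H^{i+1})\to0.
\]
Since $M$ is holonomic, the middle term vanishes for $i\neq0$. Hence $\mathcal H^0$ has no $\ep$-torsion, and $\ep$ is surjective on $\mathcal H^1$. A surjective endomorphism of a Noetherian module is injective, so $\mathcal H^0/\ep\mathcal H^0=\mathbf DM$. As $\mathcal H^0_K=\mathbf D(\cM_K)$ is regular, $\mathcal H^0$ is an unfolding of $\mathbf DM$.

\subsection{The Fourier transformation}
Let $\cM$ be an unfolding of $M$ on $X\times\Af^1_x$. We regard it as a sheaf on $X_R$ of modules over $A=\cD_{X_R/R}[x]\langle\partial_x\rangle$. Set $\theta=x\partial_x$, and let $T\subset R[\theta]$ be the multiplicative set generated by the elements $1+\ep(\theta+k)$, $k\in\ZZ$. It is invariant under integer shifts of $\theta$, so it is an Ore set in $A$. In $T^{-1}A$ we define
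\begin{equation}\label{eq:euler}
y=(1+\ep\theta)^{-1}\partial_x,\qquad\partial_y=-x\,(1+\ep\theta).
\end{equation}
Then $\partial_yy=-\theta$ and $y\partial_y=-\theta-1$, so $[\partial_y,y]=1$. Thus $T^{-1}\cM$ is a module over $A'=\cD_{X_R/R}[y]\langle\partial_y\rangle$, and it has no $\ep$-torsion.

Choose a coherent $\cO_{X_R}$-submodule which generates $\cM$ over $A$. Let $\cM'\subset T^{-1}\cM$ be the $A'$-submodule generated by its image. It is a coherent family. The submodule $T^{-1}\cM'$ is stable under $x$ and $\partial_x$ by \eqref{eq:euler}, so it equals $T^{-1}\cM$. The elements of $T$ are $\equiv1$ modulo $\ep$, hence
\[
\cM'_0=(T^{-1}\cM')_0=(T^{-1}\cM)_0=M.
\]
On this module $y=\partial_x$ and $\partial_y=-x$. Therefore $\cM'_0=\mathrm F(M)$.

It remains to show that $\cM'$ is regular. Over $K$, set
\[
s=\ep^{-1}-2,\qquad h=1-\ep xy,\qquad B=K[x,y,h^{-1}]\,h^s.
\]
The module $B$ on $\Af^2_K$ is regular holonomic.

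\begin{lemma}
The module $B$ is generated by $\kappa=h^s$, and the annihilator of $\kappa$ is generated by
\[
P_1=h\,\partial_x+s\ep y,\qquad P_2=\partial_y-\ep x^2\partial_x+s\ep x.
\]
\end{lemma}

\begin{proof}
Both operators kill $\kappa$, so we have a map $\cD/\cD(P_1,P_2)\to B$. Where $h\neq0$, its source is generated by $1$ over $\cO$, and the map is bijective. Where $y\neq0$, we use the coordinates $(y,h)$. Then $P_1=-\ep y(h\partial_h-s)$ and $yP_2-xP_1=y\partial_y$. Since $s\notin\ZZ$, the module $\cD/\cD(h\partial_h-s,\partial_y)$ is $B$. These two open sets cover $\Af^2_K$.
\end{proof}

We let the Weyl algebra $K[x]\langle\partial_x\rangle$ act on $B$ on the right, by $b\cdot x=xb$ and $b\cdot\partial_x=-\partial_xb$. The two relations of the lemma then read
\[
\kappa\cdot\partial_x=y\,\kappa\cdot\bigl(1+\ep(\theta-1)\bigr),\qquad\partial_y\kappa=-\kappa\cdot x(1+\ep\theta).
\]
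By \eqref{eq:euler}, they also hold with $\kappa$ replaced by $1\in T^{-1}A$. So $\kappa\otimes m\mapsto m$ defines an $A'_K$-linear map
\[
B\otimes_{K[x]\langle\partial_x\rangle}\cM_K\to T^{-1}\cM_K,
\]
whose image contains $\cM'_K$. The source is the cokernel of $\partial_x$ on $B\otimes_{K[x]}\cM_K$. It is thus a cohomology module of the direct image of a regular holonomic module under $X\times\Af^2\to X\times\Af^1_y$, and is regular holonomic. Hence so is $\cM'_K$.

\subsection{Twisting by a flat line bundle}
Let $L$ be a flat line bundle on a connected affine variety $U$. Choose a projective compactification $X$ whose boundary $D$ has simple normal crossings and supports an effective ample divisor $H$. After replacing $H$ by a multiple, we have $H^1(X,\cO(H))=0$.

Locally in the analytic topology, a connection form of $L$ is the sum of a logarithmic form and of $\rd\varphi$, where the meromorphic function $\varphi$ is unique modulo holomorphic functions. This defines a global section of $\cO_X(*D)/\cO_X$, the \emph{polar part} of $L$, which vanishes if and only if $L$ is regular. By GAGA it is represented on a Zariski open cover by sections $\varphi_i$ of $\cO_X(*D)$.

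Since $\operatorname{Pic}^0(X)$ is smooth, there is a line bundle $\cG$ on $X_R$ with $\cG_0=\cO_X$ and with local frames $e_i\equiv1\bmod\ep$ such that
\[
e_j\equiv\bigl(1+\ep(\varphi_i-\varphi_j)\bigr)e_i\mod\ep^2 .
\]
The scheme of algebraically trivial line bundles with flat connection is smooth over $\operatorname{Pic}^0(X)$. So $\cG$ has a flat connection $\nabla$ which reduces to $\rd$ modulo $\ep$.

As $H^1(X,\cO(H))=0$, the section $1$ of $\cO(H)$ lifts to a section $\sigma$ of $\cG(H)$. Write $\sigma\equiv(1+\ep g_i)e_i$ modulo $\ep^2$. The functions $\varphi_i-g_i$ glue to a function $f\in\cO(U)$. We consider the closed form
\[
\eta=\frac1\ep\,\frac{\nabla\sigma}\sigma+\frac1\ep\,\frac{\rd(1+\ep f)}{1+\ep f}.
\]
It has no poles on the open subset $U'\subset U_R$ where $\sigma\cdot(1+\ep f)\neq0$, and $U'$ contains the special fibre. On the generic fibre $\eta$ is logarithmic. Its reduction $\eta_0$ is locally the sum of a holomorphic form and of $\rd g_i+\rd f=\rd\varphi_i$. Hence $L'=L\otimes(\cO,\rd-\eta_0)$ is regular.

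Now let $\cM$ be an unfolding of a module $M$ on $U$. The direct image to $U_R$ of $\cM|_{U'}\otimes L'\otimes(\cO,\rd+\eta)$ is a regular family with special fibre $M\otimes L$. It is coherent on $U'$, and we conclude by Lemma \ref{lem:families}(3).\qed

\section{Proof of Theorem \ref{th:six}}

Confluent modules form a Serre subcategory. So it suffices to treat single modules, and an exact functor preserves confluence as soon as it takes unfoldable modules to confluent ones. This applies to the operations of Theorem \ref{th:exact}(1) and (2).

\subsection*{Open embeddings}
Let $j$ be an affine open embedding and let $\cM$ be an unfolding of $M$. Then $j_*\cM$ is a regular family with special fibre $j_*M$, which is confluent by Lemma \ref{lem:families}(2). A \v Cech complex gives the same result for the derived direct image by any open embedding. It follows that local cohomology along any closed subset preserves confluence.

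\subsection*{Descent to a hyperplane}
Let $i:X\times\{0\}\to X\times\Af^1$ be the inclusion, and suppose that $i_*N$ is confluent. We claim that $N$ is confluent.

We may assume that $N$ is simple. By Fourier transformation, $N\boxtimes\cO_{\Af^1_y}$ is a composition factor of $\cM_0$ for some coherent regular family $\cM$. If $y-c$ is not injective on a simple module, then this module is supported on $y=c$. So we can choose $c\in\CC$ such that $y-c$ is injective on all composition factors of $\cM_0$.

The quotient $\cM/(y-c)\cM$ has no $\ep$-torsion. Indeed, if $\ep m=(y-c)m'$, then $m'\in\ep\cM$ by the choice of $c$, and so $m\in(y-c)\cM$. It is therefore a regular family. Taking the cokernel of $y-c$ is exact on subquotients of $\cM_0$, so $N$ is a subquotient of its special fibre. The claim follows from Lemma \ref{lem:families}(2).

\subsection*{Direct images}
Let $M$ be confluent on $X\times\Af^1_x$. Its direct image to $X$ has as cohomology the kernel and the cokernel of $\partial_x$ on $M$, that is, of $y$ on $\mathrm F(M)$. By Kashiwara's equivalence, their images under $i_*$ are the local cohomology modules of $\mathrm F(M)$ along $y=0$. They are thus confluent by the two previous steps.

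A morphism $X\to Y$ with $X$ affine is the composite of a closed embedding into $Y\times\Af^m$ and of $m$ such projections. For general $X$, we use the \v Cech complex of a finite affine cover.

\subsection*{The other operations}
Let $f:X\to Y$ be a morphism. Up to a shift, $f^!M$ is the direct image to $X$ of the local cohomology of $\cO_X\boxtimes M$ along the graph of $f$. Tensor products are inverse images of exterior products. The two remaining functors are obtained by duality.\qed

\part{An obstruction in dimension $\geq2$}\label{part:obstruction}

\section{Introduction to Part \ref{part:obstruction}}

To unfold $e^f$ we moved the pole of $f$ to the divisor $1+\ep f=0$. On a variety with too few functions, no such divisor is available. One could still hope for an unfolding of higher rank, with additional singularities anywhere. The next theorem excludes this too.

\begin{theorem}\label{th:obstruction}
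Let $U$ be a connected variety such that $H^0(U,\Sym^i\Omega^1_U)$ is finite-dimensional for $1\leq i\leq r$. Then every unfoldable flat bundle of rank $r$ on $U$ is regular.
\end{theorem}

We shall prove the following slightly stronger statement.

\begin{proposition}\label{prop:relative}
Let $\cM$ be an unfolding of a flat bundle $M$ of rank $r$ on a variety $Y$. Let $Y^\circ\subset Y_K$ be a dense open subset on which $\cM_K$ is a vector bundle. Let $U\subset Y$ be a subvariety as in Theorem \ref{th:obstruction}, such that $U_K$ meets $Y^\circ$. Then $M|_U$ is regular.
\end{proposition}

Let $G$ be a connected commutative algebraic group, with largest unipotent subgroup $G_u$. Let $G_\ant$ be the smallest subgroup such that $G/G_\ant$ is affine. It is connected and satisfies $\cO(G_\ant)=\CC$ (see \cite{Bri09}). For an invariant one-form $\omega$, we set $L_\omega=(\cO_G,\rd+\omega)$. These are among the character sheaves by which one twists in generic vanishing theorems \cite{Rib26,Sab25}.

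\begin{corollary}\label{cor:groups}
The module $L_\omega$ is unfoldable if and only if $\omega$ vanishes on $\operatorname{Lie}(G_u\cap G_\ant)$.
\end{corollary}

\begin{proof}[Proof that Proposition \ref{prop:relative} implies Corollary \ref{cor:groups}]
Suppose that $L_\omega$ is unfoldable. Since $G(\CC)$ is dense in $G_K$, there is a coset $U$ of $G_\ant$ such that $U_K$ meets $Y^\circ$. As $\Omega^1_U$ is trivial and $\cO(U)=\CC$, the proposition shows that $L_\omega|_U$ is regular. On a coset of an additive subgroup with coordinate $t$, the connection is $\rd+a\,\rd t$, which is regular only if $a=0$. This gives the stated vanishing.

Conversely, the group $G/G_\ant$ is the product of a torus and a vector group, into which $G_u/(G_u\cap G_\ant)$ embeds. So the vanishing provides a homomorphism $f:G\to\mathbb G_a$ such that $\omega-\rd f$ vanishes on $\operatorname{Lie}G_u$. The form $\omega-\rd f$ comes from the semi-abelian variety $G/G_u$, hence is logarithmic. We apply Lemma \ref{lem:families}(3) to the connection $\rd+(\omega-\rd f)+\rd f/(1+\ep f)$ on $\cO_{G_R}[(1+\ep f)^{-1}]$.
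\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item (The basic example) The universal vector extension $E^\natural$ of an elliptic curve is a surface with $\cO(E^\natural)=\CC$. If $\omega$ is nonzero on its subgroup $\mathbb G_a$, then $L_\omega$ is not unfoldable. Neither is its minimal extension to a projective surface. The groups $E^\natural\times\mathbb G_a^m$ give examples in all higher dimensions.

Yet $L_\omega$ is confluent, and it is unfoldable on every affine open subset. So unfoldability is not a Zariski-local property, and it does not pass to composition factors.
\item (Method) We use the spectral variety of the $p$-curvature, in the spirit of \cite{Kon09,Bit19}, and the fact that its degree is bounded independently of $p$. In the opposite direction, Etingof and Varchenko \cite{EV24} use confluence to compute $p$-curvatures of irregular connections.
\end{enumerate}
\end{remark}

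\section{Proof of Proposition \ref{prop:relative}}

\subsection{Setting}\label{subsec:setting}
We may assume $r\geq1$. Let $X$ be a projective compactification of $U$, with a very ample bundle $\cO(1)$, whose boundary $D=\bigcup_aD_a$ has simple normal crossings. The restriction $E$ of $\cM_K$ to $U_K\cap Y^\circ$ is a regular flat bundle, of some rank $\rho$. It has a logarithmic lattice at the generic point of each divisor of $X_K$. So we can choose
\begin{itemize}
\item a reduced divisor $Z\subset X_K$ containing $D_K$, and a nonzero section $f$ of some $\cO(d)$ which vanishes on $Z$;
\item an open subset $W\subset X_K$ with complement of codimension $\geq2$, such that $Z\cap W$ is smooth and $W\smallsetminus Z\subset Y^\circ$;
\item a vector bundle on $W$ which extends $E|_{W\smallsetminus Z}$, and on which the connection has logarithmic poles along $Z$.
\end{itemize}

The $\ep$-adic completion of $\cM|_U$ is a formal flat bundle $\widehat M$ of rank $r$. Consider the stalk of $\cM|_U\to\widehat M$ at the generic point of the special fibre, and invert $\ep$. We obtain a horizontal map from the generic fibre of $E$, whose image spans the target. Hence there is a horizontal surjection
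\begin{equation}\label{eq:surj}
E\otimes\CC(X)((\ep))\longrightarrow\widehat M\otimes\CC(X)((\ep)).
\end{equation}
In particular $\rho\geq r$.

\subsection{Reduction modulo $p$}
In positive characteristic, a $\cD$-module will mean a module with integrable connection.

\begin{lemma}\label{lem:reduction}
There is a finitely generated subring $A_0\subset\CC$, with models of $Y,U,X,D$ and $M$, which has the following property. For every homomorphism from $A_0$ to an algebraically closed field $k$ of positive characteristic, there is a $\cD$-module on $Y_k\otimes k[[\ep]]$ without $\ep$-torsion and with special fibre $M_k$, whose generic fibre admits data as in Section \ref{subsec:setting}, with the same $\rho$ and $d$.
\end{lemma}

\begin{proof}
On the members of a finite affine cover of $Y$, choose exact sequences
\[
\cD^{a_2}\xrightarrow{\ \beta\ }\cD^{a_1}\xrightarrow{\ \alpha\ }\cD^{a_0}\to\cM\to0
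\]
over $R$. They remain exact modulo $\ep$, since $\cM$ is flat.

By N\'eron desingularization \cite[\S4]{Art69}, $R$ is a filtered colimit of smooth $\CC[\ep]$-algebras $A$. For $A$ large, the matrices $\alpha,\beta$, the relation $\alpha\beta=0$ and the gluing of the cokernels are defined over $A$. The data of Section \ref{subsec:setting} are of finite presentation. So for $A$ large they are defined over $A[1/\ep]$, and have the listed properties in every fibre.

The composite $A\to R\to\CC$ is a point $a$ over $\ep=0$. We spread everything out to a smooth $A_0[\ep]$-algebra with an $A_0$-point $a$. By generic flatness for finitely generated $\cD$-modules, we may localize $A_0$ so that the sequences specialized at $a$ remain exact, with cokernel $M$, after every base change.

Given $A_0\to k$, Hensel's lemma lifts $a_k$ to a $k[[\ep]]$-point over $k[\ep]$. We pull back by this point. It remains to see that the cokernel of $\alpha$ has no $\ep$-torsion. Suppose $\ep m=\alpha(m')$. By exactness modulo $\ep$, we can write $m'=\beta(m'')+\ep m'''$. Then $m=\alpha(m''')$, as required.
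\end{proof}

We now fix some constants in characteristic zero. By the hypothesis on $U$, there is $b$ such that
\[
H^0(U,\Sym^i\Omega^1)=H^0\bigl(X,\Sym^i\Omega^1(bD)\bigr)\qquad(1\leq i\leq r).
\]
We set $e=\max(b,r)$ and $\nu=\binom\rho r$. For $b'\geq b$ large enough, we have
\begin{align}
H^0\bigl(X,\Sym^m\Omega^1\otimes\cO(de\nu)(-b'D_a)\bigr)&=0&&(m\leq r\nu,\ \text{all }a),\label{eq:vanish}\\
H^0\bigl(X,\Sym^i\Omega^1(b'D)\bigr)&=H^0\bigl(X,\Sym^i\Omega^1(bD)\bigr)&&(1\leq i\leq r).\label{eq:gap}
\end{align}
After localizing $A_0$, these finitely many equalities hold in every fibre. We stress that $U_k$ may well have infinitely many independent symmetric differentials. We only know that none has pole order in the interval $(b,b']$.

\subsection{Two characteristic polynomials}
Fix $A_0\to k$, of characteristic $p$, and take the objects given by Lemma \ref{lem:reduction}. We keep the notation $E$, $\widehat M$, $f$ for them. The surjection \eqref{eq:surj} exists over $k$ for the same reason as before.

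Recall that the $p$-curvature $\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$ of a flat bundle is horizontal and is $p$-linear in $\xi$ \cite[\S5]{Kat70}. By Cartier descent, the $i$-th coefficient of its characteristic polynomial is a section of $\Sym^i\Omega^1$ on the Frobenius twist (see \cite{LP01}). For a logarithmic connection, it is a section of $\Sym^i\Omega^1(\log)$.

Let $(X',D',U')$ be the Frobenius twist of $(X_k,D_k,U_k)$. It is also a fibre of our model, so \eqref{eq:vanish} and \eqref{eq:gap} hold for it. We write $f$ again for the twist of $f$. We obtain two polynomials.
\begin{itemize}
\item From $E$ we get $P(T)=T^\rho+\sum_iP_iT^{\rho-i}$. Each $P_i$ is a rational symmetric differential on $X'\otimes k((\ep))$. It is logarithmic at the generic points of $D'$, and $f^iP_i$ has no poles.
\item From $\widehat M$ we get $Q(T)=T^r+\sum_iQ_iT^{r-i}$, where
\[
Q_i=\sum_{j\geq0}Q_{i,j}\,\ep^j,\qquad Q_{i,j}\in H^0(U',\Sym^i\Omega^1).
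\]
The $Q_{i,0}$ are the coefficients attached to $M_k|_U$.
\end{itemize}
By \eqref{eq:surj}, $Q$ divides $P$. We set $V_i=H^0(X',\Sym^i\Omega^1(bD'))$.

\begin{lemma}\label{lem:key}
We have $Q_{i,j}\in V_i$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\lambda_1,\dots,\lambda_\rho$ be the roots of $P$ in a splitting field. Let $\sigma_i$ denote the $i$-th elementary symmetric function. Since $Q$ divides $P$, the coefficient $Q_i$ is a root of
\[
\Phi(T)=\prod_{I\subset\{1,\dots,\rho\},\ |I|=r}\bigl(T-(-1)^i\sigma_i(\lambda_I)\bigr)=\sum_{l=0}^\nu\Phi_lT^{\nu-l}.
\]
Each $\Phi_l$ is a universal polynomial of weight $il$ in the $P_m$, so $f^{il}\Phi_l$ has no poles.

We argue by induction on $j$. Assume that $\tau=\sum_{j'<j}Q_{i,j'}\ep^{j'}$ lies in $V_i[\ep]$. Then $f^b\tau$ has no poles. Hence
\[
f^{e\nu}\,\Phi(\tau+\ep^jT)=\sum_{l=0}^\nu\Psi_lT^{\nu-l},\qquad\Psi_l\in H^0\bigl(X',\Sym^{il}\Omega^1\otimes\cO(de\nu)\bigr)\otimes_kk((\ep)).
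\]
This polynomial is nonzero, and it has the root $(Q_i-\tau)/\ep^j=Q_{i,j}+O(\ep)$. We multiply it by a power of $\ep$ so that its coefficients are integral in $\ep$ and not all divisible by $\ep$. Reducing modulo $\ep$, we get a relation
\[
\sum_{l\geq l_0}\overline\Psi_l\,Q_{i,j}^{\,\nu-l}=0,\qquad\overline\Psi_{l_0}\neq0,
\]
in which the $\overline\Psi_l$ are global sections on $X'$. Necessarily $l_0<\nu$.

The order $\ord_a$ along $D'_a$ is a valuation on the symmetric algebra, and it is nonnegative on all $\overline\Psi_l$. If $\ord_aQ_{i,j}<0$, comparison of the first term with the others gives
\[
\ord_aQ_{i,j}\geq-\ord_a\overline\Psi_{l_0}.
\]
By \eqref{eq:vanish}, the right-hand side is $>-b'$. So $Q_{i,j}$ has poles of order at most $b'$ along $D'$, and \eqref{eq:gap} shows that $Q_{i,j}\in V_i$.
\end{proof}

\subsection{End of the proof}
As $V_i$ is finite-dimensional, Lemma \ref{lem:key} gives $Q_i\in V_i\otimes_kk[[\ep]]$. So $Q$ is a monic factor of $P$ whose coefficients are rational on $X'\otimes k((\ep))$. At the generic point of $D'_a\otimes k((\ep))$, the coefficients of $P$ lie in the normal ring $\Sym\Omega^1(\log D')$. By Gauss's lemma, so do those of $Q$. Being logarithmic is a $k$-linear condition on $V_i$, hence each $Q_{i,0}$ is logarithmic too.

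We have shown that, for every $A_0\to k$, the characteristic polynomial of the $p$-curvature of $M_k|_U$ is logarithmic along $D_k$. We conclude as in Katz's proof of \cite[Th.\,13.0]{Kat70}.

Suppose that $M|_U$ is irregular along $D_a$. Take rational local coordinates, the first of which defines $D_a$, and adjoin a suitable root $t$ of this coordinate. By Turrittin's theorem \cite[Th.\,11.9]{Kat70}, there is a rational basis in which
\[
\nabla_{t\partial_t}=t\partial_t+t^{-m}\Gamma,\qquad m>0,
\]
where the matrix $\Gamma$ has no pole along $t=0$ and its restriction $\Gamma_0$ to $t=0$ is not nilpotent. These properties persist in a suitable reduction $A_0\to k$, with $p$ prime to the order of the root. There we have
\[
\psi(t\partial_t)=\nabla_{t\partial_t}^p-\nabla_{t\partial_t}=t^{-mp}\bigl(\Gamma_0^p+O(t)\bigr).
\]
So an eigenvalue of $\psi(t\partial_t)$ has a pole along $t=0$, and the characteristic polynomial is not logarithmic. This contradiction shows that $M|_U$ is regular.\qed

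\begin{thebibliography}{HTT08}

\bibitem[Ada25]{Ada25} S.~Adachi, \emph{Middle Laplace transform and middle convolution for linear Pfaffian systems with irregular singularities}, arXiv:2502.01263.

\bibitem[Ari08]{Ari08} D.~Arinkin, \emph{Fourier transform and middle convolution for irregular D-modules}, arXiv:0808.0699.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[Bit19]{Bit19} T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. \textbf{215} (2019), 779--818.

\bibitem[Bri09]{Bri09} M.~Brion, \emph{Anti-affine algebraic groups}, J.~Algebra \textbf{321} (2009), 934--952.

\bibitem[DE03]{DE03} A.~D'Agnolo and M.~Eastwood, \emph{Radon and Fourier transforms for $\mathcal D$-modules}, Adv. Math. \textbf{180} (2003), 452--485.

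\bibitem[EV24]{EV24} P.~Etingof and A.~Varchenko, \emph{$p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

\bibitem[GM98]{GM98} B.~Green and M.~Matignon, \emph{Liftings of Galois covers of smooth curves}, Compositio Math. \textbf{113} (1998), 237--272.

\bibitem[Hir24]{Hir24} K.~Hiroe, \emph{Deformation of moduli spaces of meromorphic $G$-connections on $\mathbb P^1$ via unfolding of irregular singularities}, arXiv:2407.20486.

\bibitem[HTT08]{HTT08} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Math., vol.~236, Birkh\"auser, 2008.

\bibitem[Ina19]{Ina19} M.~Inaba, \emph{Unfolding of the unramified irregular singular generalized isomonodromic deformation}, arXiv:1903.08396.

\bibitem[Kat70]{Kat70} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 175--232.

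\bibitem[Kon09]{Kon09} M.~Kontsevich, \emph{Holonomic $\mathcal D$-modules and positive characteristic}, Japan. J.~Math. \textbf{4} (2009), 1--25.

\bibitem[LP01]{LP01} Y.~Laszlo and C.~Pauly, \emph{On the Hitchin morphism in positive characteristic}, Internat. Math. Res. Notices (2001), no.~3, 129--143.

\bibitem[LPT16]{LPT16} F.~Loray, J.\,V.~Pereira, and F.~Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J.~\'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem[Mal91]{Mal91} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progress in Math., vol.~96, Birkh\"auser, 1991.

\bibitem[Osh20]{Osh20} T.~Oshima, \emph{Confluence and versal unfolding of Pfaffian systems}, Josai Math. Monographs \textbf{12} (2020), 117--151.

\bibitem[Osh21]{Osh21} T.~Oshima, \emph{Versal unfolding of irregular singularities of a linear differential equation on the Riemann sphere}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021), 893--920.

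\bibitem[Ram89]{Ram89} J.-P.~Ramis, \emph{Confluence et r\'esurgence}, J.~Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 703--716.

\bibitem[Rib26]{Rib26} G.~Ribeiro, \emph{A moduli space of character sheaves}, arXiv:2602.02664.

\bibitem[Sab25]{Sab25} C.~Sabbah, \emph{Three results on holonomic $\mathcal D$-modules}, arXiv:2505.07334.

\bibitem[SOS89]{SOS89} T.~Sekiguchi, F.~Oort, and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 345--375.

\end{thebibliography}
\end{document}
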